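\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\pr{\mathbb P}
\newcommand\ex{\mathbb E}
\newcommand\dkol{d_{\mathrm K}}
\newcommand\pul{\underline p}
\newcommand\dmax{d_{\max}}
\newcommand\Th{\widehat T}
\newcommand\Yh{\widehat Y}
\newcommand\Dh{\widehat D}
\newcommand\ph{\widehat p}
\newcommand\qh{\widehat q}
\newcommand\gh{\hat g}
\newcommand\zh{\hat z}
\newcommand\yh{\hat y}
\newcommand\Gc{\mathcal G}
\newcommand\Gh{\widehat{\mathcal G}}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Fc{\mathcal F}
\newcommand\sigb{\bar\sigma}
\DeclareMathOperator{\mult}{Mult}
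\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\miss}{Mis}

\title{A short proof of the normal approximation\\ for the adjusted chi-square test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adjusted chi-square test of Zhang and Amini checks whether $n$ multinomial vectors have a common parameter within each of $K$ groups, where the groups may be estimated from the same data. Their main theorem is an explicit bound on the Kolmogorov distance between the null distribution of the statistic and the standard normal. We give a short proof of this theorem. An exact analysis-of-variance identity compares the statistic with its idealized version directly, and a crude fourth-moment bound replaces a computation with cumulants. The only outside results needed are the inequalities of Hoeffding and Berry--Esseen. The proof gives smaller constants and shows that the side conditions on the misclassification rate, the largest degree and the sample size can be dropped.
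\end{abstract}

\section{Introduction}

The degree-corrected stochastic block model (DCSBM)~\cite{KN11} describes networks that have both communities and uneven degrees. Testing its fit is awkward because it has one nuisance parameter per node. Zhang and Amini~\cite{ZA23} remove these parameters by summing the columns of the adjacency matrix over clusters and conditioning on the degrees. In the Poisson model, the resulting rows are multinomial, with one probability vector per community. Their test centers and scales Pearson's statistic for this table.

The main theorem of~\cite{ZA23}, Theorem~1 there, says that the adjusted statistic is nearly normal when the number of rows and the harmonic mean of the row totals are large. It applies to any sufficiently accurate estimate of the row labels, however that estimate depends on the data. Most of the original proof is spent on the errors caused by estimating the labels and the probabilities. We show that these errors can be read off from one identity.

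\subsection{Our contributions}

We prove both parts of the theorem, with every explicit constant at least as good as in~\cite{ZA23}. Two observations shorten the argument.

The first concerns the estimated labels. Keep the estimated groups, but evaluate Pearson's statistic at the \emph{true} probabilities. The result is close to the idealized statistic, since the two differ only in the misclassified rows. It is also \emph{equal} to a slightly reweighted version of the test statistic plus a small nonnegative term, by the within/between decomposition of a sum of squares. This identity holds for every partition, so the dependence of the partition on the data causes no difficulty.

The second concerns the idealized statistic, a sum of independent terms. By the Cauchy--Schwarz inequality, its Berry--Esseen ratio is controlled by fourth moments, and Hoeffding's inequality already bounds these well enough.

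\subsection{Related work}

The exact moments of Pearson's statistic with small expected counts go back to Haldane~\cite{Hal37}. We rederive the first two by the orthogonal decomposition of Hoeffding~\cite{Hoe48}. Osius and Rojek~\cite{OR92} obtain normal limits for multinomial goodness-of-fit statistics with many degrees of freedom. For a single multinomial, Stein's method gives explicit chi-square~\cite{GPR17} and normal~\cite{Dob20} approximations. Cai, Ke and Turner~\cite{CKT23} test equality of means among given groups of high-dimensional multinomials. General Berry--Esseen bounds for perturbed sums appear in~\cite{CS07}; we do not need them. Other goodness-of-fit tests for block models include~\cite{Lei16,JKTW25}.

The only earlier proof of the theorem that we know is that of~\cite{ZA23}. Section~\ref{sec:comparison} lists what we take from it and what we replace. We refer throughout to its arXiv version.

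\medskip
Section~\ref{sec:ac} states the theorem and the two sharper bounds from which it follows. Section~\ref{sec:network} records a consequence for networks. The complete proof of the theorem consists of Appendices~\ref{app:thm} and~\ref{app:lemmas}, and the two quoted inequalities are stated in Appendix~\ref{app:tech}.

\section{Adjusted chi-square test}\label{sec:ac}

\subsection{Multi-group setting}

Fix labels $g\in[K]^n$, positive integers $d_1,\dots,d_n$, and probability vectors $p_{k*}=(p_{k\ell})_{\ell\in[L]}$ for $k\in[K]$, with $\pul:=\min_{k,\ell}p_{k\ell}>0$. We work under the null hypothesis
\begin{equation}\label{eq:null}
X_i\sim\mult(d_i,p_{g_i*}),\quad\text{independently for } i\in[n].
\end{equation}
Let $\gh\in[K]^n$ be any random label vector on the same probability space. Put $\Gc_k=\{i:g_i=k\}$, $\Gh_k=\{i:\gh_i=k\}$ and
\[
D_k=\sum_{i\in\Gc_k}d_i,\qquad \Dh_k=\sum_{i\in\Gh_k}d_i,\qquad
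\ph_{k\ell}=\frac1{\Dh_k}\sum_{i\in\Gh_k}X_{i\ell}.
\]
With $\psi(x,y)=(x-y)^2/y$ and $\psi(0,0)=0$, the idealized and the observed chi-square statistics are
\[
Y=\sum_{i=1}^n\sum_{\ell=1}^L\psi(X_{i\ell},d_ip_{g_i\ell}),\qquad
\Yh=\sum_{i=1}^n\sum_{\ell=1}^L\psi(X_{i\ell},d_i\ph_{\gh_i\ell}).
\]
Their adjusted versions are
\[
T_n=\frac{Y-\gamma_n^2}{\sqrt2\,\gamma_n},\qquad
\Th_n=\frac{\Yh-\gamma_n^2}{\sqrt2\,\gamma_n},\qquad \gamma_n=\sqrt{n(L-1)}.
\]

Let $\miss(\gh,g)$ be the fraction of indices on which $\gh$ and $g$ disagree, minimized over permutations of the $K$ labels. Let $Z$ be standard normal with distribution function $\Phi$, and write $\dkol(V,Z)=\sup_t|\pr(V\le t)-\Phi(t)|$. The row totals enter the bounds through
\[
h(d)=\Big(\frac1n\sum_{i=1}^n\frac1{d_i}\Big)^{-1},\qquad
\omega_n=\min_k\frac{D_k}{n},\qquad \dmax=\max_id_i,\qquad \tau_d=\frac{\omega_n}{\dmax}.
\]
Finally, set $M_p=\max\{1,\pul^{-1}-L-1\}$.

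\subsection{Null distribution}

\begin{thm}[{\cite[Theorem 1]{ZA23}}]\label{thm:main}
Assume~\eqref{eq:null} and $\min\{h(d),L\}\ge2$.

\smallskip\noindent
\textup{(a)} For all $n\ge1$,
\[
\dkol(T_n,Z)\le\frac{55}{\pul^4\sqrt{Ln}}+\frac{M_p}{\sqrt{\pi e}\,h(d)}.
\]
\textup{(b)} Let $C_{3,p}=6/(\pul\,\tau_d)$. Suppose that $\omega_n\ge L$ and
\begin{equation}\label{eq:side}
0\le\alpha_n\le\min\Big\{\frac{\pul}{8C_{3,p}},\frac2{C_{3,p}^2L}\Big\},\quad
\sqrt2\,\dmax\ge LC_{3,p},\quad
\frac{\log(K\omega_n)}{\omega_n}\le\Big(\frac{\pul}8\Big)^2n.
\end{equation}
Then
\begin{align*}
\dkol(\Th_n,Z)\le{}&\dkol(T_n,Z)+2\,\pr\big(\miss(\gh,g)>\alpha_n\big)\\
&+\frac{12\sqrt L}{\pul}\bigg(\sqrt{\frac{\log(K\omega_n)}{\omega_n}}+\frac{K\log(K\omega_n)}{\sqrt n}
+\frac{C_{3,p}}{3L}\dmax\sqrt{Kn}\,\alpha_n\bigg).
\end{align*}
\end{thm}

We prove the two parts in the following sharper form.

\begin{prop}\label{prop:ideal}
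Under~\eqref{eq:null}, if $\min\{h(d),L\}\ge2$, then
\[
\dkol(T_n,Z)\le\frac{2L}{\pul^2\sqrt n}+\frac{M_p}{4h(d)}.
\]
\end{prop}

\begin{prop}\label{prop:est}
Under~\eqref{eq:null}, if $\min\{\omega_n,L\}\ge2$, then for every $\alpha_n\ge0$,
\[
\dkol(\Th_n,Z)\le\dkol(T_n,Z)+4\Delta+\pr\big(\miss(\gh,g)>\alpha_n\big),
\]
where
\[
\Delta:=\frac{\sqrt L}{\pul}\bigg(\sqrt{\frac{\log(K\omega_n)}{\omega_n}}+\frac{K\log(K\omega_n)}{\sqrt n}+K\dmax\sqrt n\,\alpha_n\bigg).
\]
\end{prop}

Proposition~\ref{prop:est} needs none of the conditions~\eqref{eq:side}, and its bound does not involve the balance parameter $\tau_d$.

\subsection{Comparison with the original proof}\label{sec:comparison}

Several ideas below come from~\cite{ZA23}: the division into two propositions, the use of Berry--Esseen followed by a correction of the variance, the worst-case treatment of misclassified rows, the deviation level $\log(K\omega_n)$, and the passage from an affine comparison of two statistics to their Kolmogorov distances.

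The original argument rests on eight lemmas. For part~(a), it finds the variance by enumerating mixed fourth moments and bounds the third absolute moment by symmetrization and cumulants up to order six. For part~(b), it moves from $T_n$ to $\Th_n$ through two intermediate statistics. This takes three comparisons in distribution, two applications of a perturbation inequality for the chi-square sum, and separate error bounds for two sets of pooled estimates. The labels are changed last, so the misclassified rows are measured against estimated probabilities, which must first be bounded from below.

We change the labels first, where the denominators are at least $\pul$ by definition. The perturbation inequality, which is also obtained in~\cite{ZA23} by expanding a square, can then be replaced by the identity of Lemma~\ref{lem:anova}. One set of pooled estimates and one comparison in distribution suffice. Three short lemmas remain, all of them classical facts.

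\section{Network AC test}\label{sec:network}

The network results of~\cite{ZA23} are not needed for Theorem~\ref{thm:main}. We include one application to show how the sharper bounds carry over.

Let $A$ be symmetric, with independent Poisson entries above the diagonal of mean $(\nu_n/n)\theta_i\theta_jB^0_{z_iz_j}$. Assume that $\theta_i\in[\tau_\theta,1]$, that $B^0\in[\tau_B,1]^{K\times K}$, and that each community $\Cc_k=\{i:z_i=k\}$ has at least $\tau_\Cc n$ nodes. Split $[n]$ into $S_1$ and $S_2$ by independent fair coins. From $A_{S_1S_1}$ compute labels $\yh\in[L]^{S_1}$, each value being taken at least $\tau_0|S_1|$ times. All the constants $\tau$ are positive. For $i\in S_2$, let
\[
X_{i\ell}=\sum_{j\in S_1}A_{ij}1\{\yh_j=\ell\},\qquad d_i=\sum_{j\in S_1}A_{ij},
\]
and let $\Fc$ be the $\sigma$-field generated by $S_1$, $A_{S_1S_1}$ and $(d_i)_{i\in S_2}$. Let $S\subseteq S_2$ be an $\Fc$-measurable set containing at least a fraction $\sigb>0$ of every $\Cc_k\cap S_2$. Form the adjusted statistic $\Th$ from the rows in $S$, grouped by any estimate $\zh\in[K]^n$. Set
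\[
\tau_\rho=\tau_\theta\tau_B\tau_0,\qquad C_1=\tau_\theta^2\tau_\Cc\min_k\|B^0_{k*}\|_1,\qquad
\omega_*=\sigb\tau_\Cc C_1\nu_n/6.
\]

\begin{cor}\label{cor:network}
If $\min\{n,L,\omega_*\}\ge2$, $\tau_\Cc n\ge300\log n$ and $C_1\nu_n\ge10^3\log n$, then for every $\alpha_n\ge0$,
\begin{align*}
\dkol(\Th,Z)\le{}&\frac{4L}{\tau_\rho^2\sqrt{\sigb n}}+\frac{\max\{1,\tau_\rho^{-1}-L-1\}}{C_1\nu_n}+\pr\big(\miss(\zh,z)>\alpha_n\big)\\
&+\frac{7\sqrt L}{\tau_\rho}\bigg(\sqrt{\frac{\log\nu_n}{\omega_*}}+\frac{K(\log\nu_n+\alpha_nn\nu_n)}{\sqrt{\sigb n}}\bigg).
\end{align*}
\end{cor}

\begin{rem}
The choice $S=S_2$ gives the SNAC and SNAC+ statistics without degree filtering, at the rate of~\cite[Theorem 2]{ZA23}. The optional quantile filter of that paper selects rows using $\zh$. The proof there treats the selected set as fixed given $\Fc$, which need not hold, so we have made it a hypothesis. The filter based on $\zh$ agrees with the $\Fc$-measurable one based on $z$ when the labels are exactly recovered. It is therefore covered with $\alpha_n=0$, at the cost of a second term $\pr(\miss(\zh,z)>0)$. We make no further claim about it.
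\end{rem}

\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

Throughout, we use $\pul\le1/L\le1/2$ and $1\le nL/2\le\gamma_n^2\le nL$.

Part~(a) follows from Proposition~\ref{prop:ideal}, because $L^{3/2}\le\pul^{-2}$ and $\sqrt{\pi e}<4$. For part~(b), we have $K\omega_n\le\sum_kD_k/n\le\dmax$, and hence $C_{3,p}/(3L)=2/(L\pul\,\tau_d)\ge2K$. Every term in the bound of Proposition~\ref{prop:est} is thus at most the matching term in part~(b). It remains to prove the two propositions.

\subsubsection{Proof of Proposition~\ref{prop:ideal}}

We use two lemmas, proved in Appendix~\ref{app:lemmas}.

\begin{lem}\label{lem:Phi}
For $\lambda>0$ and real $s,t$, we have $|\Phi(\lambda t+s)-\Phi(t)|\le\frac14|\log\lambda|+\frac25|s|$.
\end{lem}

We will combine this with the bound $|\log(1+x)|\le2|x|$, valid for $x\ge-1/2$.

\begin{lem}[Moments of one row]\label{lem:moments}
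Let $X\sim\mult(d,q)$ have $L\ge2$ cells, with $\min_\ell q_\ell\ge\pul$, and let $Q=\sum_\ell\psi(X_\ell,dq_\ell)$. Then $\ex Q=L-1$ and
\[
\var(Q)=2(L-1)\Big(1-\frac1d\Big)+\frac1d\Big(\sum_\ell\frac1{q_\ell}-L^2\Big),\qquad
\ex(Q-\ex Q)^4\le\frac{49}{16}\Big(\frac L{\pul}\Big)^4.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
Let $\xi_i=\sum_\ell\psi(X_{i\ell},d_ip_{g_i\ell})-(L-1)$. These variables are independent and centered, and their sum is $Y-\gamma_n^2$. By Lemma~\ref{lem:moments}, the variance of this sum is $v^2=2\gamma_n^2(1+w)$, where
\[
w=\frac1n\sum_{i=1}^n\frac{b_{g_i}-1}{d_i},\qquad b_k=\frac{\sum_\ell p_{k\ell}^{-1}-L^2}{2(L-1)}.
\]
Since $L^2\le\sum_\ell p_{k\ell}^{-1}\le L/\pul$ and $L\le2(L-1)$, we have $0\le b_k\le\pul^{-1}-L$. Therefore $|w|\le M_p/h(d)$ and $w\ge-1/h(d)\ge-1/2$. In particular, $v^2\ge nL/2$.

The Cauchy--Schwarz inequality gives
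\[
\sum_i\ex|\xi_i|^3\le\Big(\sum_i\ex\xi_i^2\Big)^{1/2}\Big(\sum_i\ex\xi_i^4\Big)^{1/2}\le v\cdot\frac74\sqrt n\,\Big(\frac L{\pul}\Big)^2.
\]
By the Berry--Esseen inequality~\eqref{eq:BE}, $W=v^{-1}\sum_i\xi_i$ satisfies
\[
\dkol(W,Z)\le\frac{0.98\sqrt n\,L^2}{\pul^2v^2}\le\frac{2L}{\pul^2\sqrt n}.
\]
Finally, $\pr(T_n\le t)=\pr(W\le\lambda t)$ with $\lambda=(1+w)^{-1/2}$, and $|\log\lambda|\le|w|$. Lemma~\ref{lem:Phi} yields $\dkol(T_n,Z)\le\dkol(W,Z)+|w|/4$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:est}}

The argument rests on the following identity.

\begin{lem}[Analysis of variance]\label{lem:anova}
Let $x_i$ be real and $d_i>0$, for $i$ in a finite nonempty set. Put $D=\sum_id_i$ and $\qh=\sum_ix_i/D$. If $q>0$ and $\qh>0$, then
\[
\sum_i\psi(x_i,d_iq)=\frac{\qh}{q}\sum_i\psi(x_i,d_i\qh\,)+\frac{D(\qh-q)^2}{q}.
\]
\end{lem}

Write $u=\log(K\omega_n)$ and $m=\alpha_nn\dmax$, so that
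\[
\Delta=\frac{\sqrt L}{\pul}\bigg(\sqrt{\frac u{\omega_n}}+\frac{K(u+m)}{\sqrt n}\bigg).
\]
We may assume $\Delta<1/4$, since a Kolmogorov distance is at most one. Define
\[
\delta=\frac1{\pul}\bigg(\sqrt{\frac{2u}{n\omega_n}}+\frac{2m}{n\omega_n}\bigg).
\]
As $\omega_n\ge2$, we have
\begin{equation}\label{eq:delta}
\delta\le\delta\gamma_n\le\delta\sqrt{nL}\le\sqrt2\,\Delta<1/2.
\end{equation}
In particular, $2m\le n\omega_n\le D_k$ for every $k$.

\paragraph{The good event}
Let $\Bc$ be the event that $\miss(\gh,g)\le\alpha_n$ and
\[
\Big|\sum_{i\in\Gc_k}(X_{i\ell}-d_ip_{k\ell})\Big|\le\sqrt{uD_k/2}\qquad\text{for all }k,\ell.
\]
Each $\sum_{i\in\Gc_k}X_{i\ell}$ is $\bin(D_k,p_{k\ell})$. By Hoeffding's inequality~\eqref{eq:hoeffding}, the displayed condition fails with probability at most $2KLe^{-u}=2L/\omega_n$. Moreover, $\Delta\ge(L/\omega_n)\sqrt{Lu\omega_n}$ and $\sqrt{Lu\omega_n}\ge2\sqrt{\log2}>4/3$. Hence
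\begin{equation}\label{eq:bad}
\pr(\Bc^c)\le\tfrac32\Delta+\pr\big(\miss(\gh,g)>\alpha_n\big).
\end{equation}

Fix an outcome in $\Bc$. Permuting the labels of $\gh$ does not change $\Yh$, so we may assume that $\gh_i\ne g_i$ for at most $\alpha_nn$ rows. The totals $d_i$ of these rows add up to at most $m$.

\paragraph{Controlling the pooled estimates}
Passing from $\Gc_k$ to $\Gh_k$ adds or removes only misclassified rows, and $|X_{i\ell}-d_ip_{k\ell}|\le d_i$ for every $i$. Thus $\Dh_k\ge D_k-m\ge D_k/2$ and
\[
\Dh_k\,|\ph_{k\ell}-p_{k\ell}|=\Big|\sum_{i\in\Gh_k}(X_{i\ell}-d_ip_{k\ell})\Big|\le\sqrt{uD_k/2}+m.
\]
Using $2m\le n\omega_n\le D_k$, we obtain
\begin{equation}\label{eq:pooled}
\Big|\frac{\ph_{k\ell}}{p_{k\ell}}-1\Big|\le\delta,\qquad
\Dh_k(\ph_{k\ell}-p_{k\ell})^2\le\frac{uD_k+2m^2}{D_k/2}\le2(u+m).
\end{equation}
The first bound also shows that $\ph_{k\ell}>0$.

\paragraph{Comparing $\Yh$ with $Y$}
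Consider the statistic with estimated labels and true probabilities,
\[
Y'=\sum_{i=1}^n\sum_{\ell=1}^L\psi(X_{i\ell},d_ip_{\gh_i\ell}).
\]
For every $i$ and $k$,
\[
0\le\sum_\ell\psi(X_{i\ell},d_ip_{k\ell})=\sum_\ell\frac{X_{i\ell}^2}{d_ip_{k\ell}}-d_i\le\frac{d_i}{\pul}.
\]
Only misclassified rows contribute to $Y-Y'$, so $|Y-Y'|\le m/\pul$.

Next, write $\Yh=\sum_{k,\ell}\Yh_{k\ell}$ with $\Yh_{k\ell}=\sum_{i\in\Gh_k}\psi(X_{i\ell},d_i\ph_{k\ell})\ge0$. Lemma~\ref{lem:anova}, applied to each column of each estimated group, gives
\[
Y'-\Yh=\sum_{k,\ell}\Big(\frac{\ph_{k\ell}}{p_{k\ell}}-1\Big)\Yh_{k\ell}
+\sum_{k,\ell}\frac{\Dh_k(\ph_{k\ell}-p_{k\ell})^2}{p_{k\ell}}.
\]
By~\eqref{eq:pooled}, the first sum is at most $\delta\Yh$ in absolute value, and the second is at most $2KL(u+m)/\pul$. Altogether,
\[
|Y-\Yh|\le\delta\Yh+3KL(u+m)/\pul.
\]
Substitute $\Yh=\sqrt2\gamma_n\Th_n+\gamma_n^2$ on the right and divide by $\sqrt2\gamma_n\ge\sqrt{nL}$. In view of~\eqref{eq:delta}, on $\Bc$ we have
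\begin{equation}\label{eq:compare}
|T_n-\Th_n|\le\delta\Th_n+\frac{\delta\gamma_n}{\sqrt2}+3\Delta\le\delta\Th_n+4\Delta.
\end{equation}

\paragraph{Conclusion}
Inequality~\eqref{eq:compare} says that $(1-\delta)\Th_n-4\Delta\le T_n\le(1+\delta)\Th_n+4\Delta$ on $\Bc$. So for every real $t$,
\[
\pr\big(T_n\le(1-\delta)t-4\Delta\big)-\pr(\Bc^c)\le\pr(\Th_n\le t)\le\pr\big(T_n\le(1+\delta)t+4\Delta\big)+\pr(\Bc^c).
\]
Apply Lemma~\ref{lem:Phi} with $\lambda=1\pm\delta$ and $s=\pm4\Delta$ to get
\[
\dkol(\Th_n,Z)\le\dkol(T_n,Z)+\tfrac12\delta+\tfrac85\Delta+\pr(\Bc^c).
\]
The proposition follows from~\eqref{eq:delta} and~\eqref{eq:bad}, since $\frac{\sqrt2}2+\frac85+\frac32<4$.\qed

\subsection{Proof of Corollary~\ref{cor:network}}

We follow the conditioning argument of~\cite{ZA23}. Independent Poisson variables are multinomial given their sum. So, given $\Fc$, the rows $X_i$, $i\in S_2$, are independent $\mult(d_i,\rho_{z_i*})$, where
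\[
\rho_{k\ell}=\frac{\sum_{j\in S_1}\theta_jB^0_{kz_j}1\{\yh_j=\ell\}}{\sum_{j\in S_1}\theta_jB^0_{kz_j}}\ge\tau_\rho.
\]

Let $\Ac\in\Fc$ be the event that $|\Cc_k\cap S_1|/|\Cc_k|\in[0.4,0.6]$ for all $k$ and $d_i\in[C_1\nu_n/4,\nu_n]$ for all $i\in S_2$. By~\eqref{eq:hoeffding}, the first condition fails with probability at most $2Ke^{-\tau_\Cc n/50}\le2n^{-5}$. Given any $S_1$ that satisfies it, $d_i$ is Poisson with mean $\mu_i\in[0.4C_1\nu_n,0.6\nu_n]$. Note that $C_1\le\tau_\Cc K\le1$. Markov's inequality for $\ex e^{sd_i}=\exp(\mu_i(e^s-1))$, with $s=\pm1/2$, bounds each of the two tails by $e^{-0.03C_1\nu_n}\le n^{-30}$. Hence $\pr(\Ac^c)\le1/n$.

On $\Ac$, the table with rows in $S$ satisfies
\[
0.4\sigb n\le|S|\le0.6n,\qquad h(d)\ge C_1\nu_n/4\ge2,\qquad \omega_*\le\omega_{|S|}\le K\omega_{|S|}\le\dmax\le\nu_n.
\]
Its misclassification rate is at most $(n/|S|)\miss(\zh,z)$. Apply Propositions~\ref{prop:ideal} and~\ref{prop:est} conditionally on $\Fc$, with $|S|$ rows and tolerance $\alpha_nn/|S|$, and take expectations. The stated constants follow from $2/\sqrt{0.4}<3.2$ and $4/\sqrt{0.4}<7$; the slack in the first term absorbs $\pr(\Ac^c)$.\qed

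\section{Proofs of auxiliary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
The derivative of $r\mapsto\Phi(e^rt)$ is $x\Phi'(x)$ at $x=e^rt$, and $|x\Phi'(x)|\le(2\pi e)^{-1/2}<1/4$. Thus $|\Phi(\lambda t)-\Phi(t)|\le\frac14|\log\lambda|$. The shift by $s$ costs at most $\frac25|s|$, because $\Phi'\le(2\pi)^{-1/2}<2/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $X$ count the values of independent draws $U_1,\dots,U_d$ from $q$, and put $H(a,b)=1\{a=b\}/q_a-1$. Then
\[
Q=\sum_\ell\frac{X_\ell^2}{dq_\ell}-d=\frac1d\sum_jH(U_j,U_j)+\frac2d\sum_{j<j'}H(U_j,U_{j'}).
\]
Since $\ex H(a,U_j)=0$ for every $a$, the summands on the right are pairwise uncorrelated. A diagonal term equals $1/q_{U_j}-1$, which has mean $L-1$ and variance $\sum_\ell q_\ell^{-1}-L^2$. An off-diagonal term has mean zero and second moment $L-2+1=L-1$. This gives the mean and the variance of $Q$.

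For the fourth moment, let $V_\ell=(X_\ell-dq_\ell)^2/d$. By~\eqref{eq:hoeffding}, $\pr(V_\ell>t)\le2e^{-2t}$, so $\ex V_\ell^4\le\int_0^\infty8t^3e^{-2t}\,dt=3$. As $Q\le\pul^{-1}\sum_\ell V_\ell$, Minkowski's inequality gives $\ex Q^4\le3(L/\pul)^4$. Finally, $(Q-\ex Q)^4\le Q^4+(\ex Q)^4$ because $Q\ge0$, and $(\ex Q)^4\le L^4\le\frac1{16}(L/\pul)^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anova}]
Since $\sum_i(x_i-d_i\qh\,)=0$, expanding the square gives
\[
\sum_i\frac{(x_i-d_iq)^2}{d_i}=\sum_i\frac{(x_i-d_i\qh\,)^2}{d_i}+D(\qh-q)^2.
\]
Divide by $q$.
\end{proof}

\section{Other technical results}\label{app:tech}

\paragraph{Hoeffding's inequality~\cite{Hoe63}}
If $N\sim\bin(d,q)$, then for all $t\ge0$,
\begin{equation}\label{eq:hoeffding}
\pr\big(|N-dq|>\sqrt{dt/2}\,\big)\le2e^{-t}.
\end{equation}

\paragraph{The Berry--Esseen inequality, with the constant of~\cite{She10}}
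If $\xi_1,\dots,\xi_n$ are independent and centered, with finite third moments and $v^2=\sum_i\ex\xi_i^2>0$, then
\begin{equation}\label{eq:BE}
\dkol\Big(\frac1v\sum_i\xi_i,\,Z\Big)\le\frac{0.56}{v^3}\sum_i\ex|\xi_i|^3.
\end{equation}

\end{document}
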